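\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\title{Euclidean designs on hyperoctahedral orbits\\ via Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{defin}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\maketitle

\begin{abstract}
The vectors in $\{-1,0,1\}^n$ with exactly $k$ non-zero coordinates form an orbit of the hyperoctahedral group, called a generalized hyperoctahedron. Bajnok (2007) showed that a union of scaled copies of these orbits, weighted orbit by orbit, is a Euclidean design of strength 3, 5, or 7. For unions of at most three orbits he characterized strengths 5 and 7, the latter in terms of a polynomial $G(a,b)$.

We give a short, self-contained proof of the whole theorem. The key observation is that $G(a,b)$ is the value at $(z-a)(z-b)$ of a linear functional on quadratic polynomials in one variable. The weights of a 7-design, suitably rescaled, form a quadrature rule for this functional whose nodes are the indices $k$, and the classification follows by Lagrange interpolation. No harmonic polynomials are used.
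\end{abstract}

\section{Introduction}

A Euclidean design replaces averaging over several concentric spheres by a finite weighted sum. We begin with the notation needed to say this precisely.

Throughout, $n\geq 3$. We write $S_r$ for the sphere of radius $r>0$ about the origin of $\mathbb{R}^n$, and $\overline{f}_{S_r}$ for the average of a polynomial $f$ with respect to surface measure on $S_r$. Let $\X\subset\mathbb{R}^n\setminus\{\mathbf{0}\}$ be finite, and let $w$ be a positive function on $\X$. We denote by $R$ the set of norms of the points of $\X$, and by $W_r$ the total weight of the points of norm $r$.

\begin{defin}[Neumaier--Seidel, \cite{NeuSei}]
The pair $(\X,w)$ is a \textup{\textbf{Euclidean $t$-design}} if the difference
$$D(f)=\sum_{\mathbf{x}\in\X}w(\mathbf{x})f(\mathbf{x})-\sum_{r\in R}W_r\overline{f}_{S_r}$$
vanishes for all polynomials $f$ of degree at most $t$. Its \textup{\textbf{strength}} is the largest such $t$.
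\end{defin}

With one sphere and equal weights, these are the spherical designs of Delsarte, Goethals, and Seidel \cite{DGS}.

The \emph{hyperoctahedral group} $H$ acts on $\mathbb{R}^n$ by permuting the coordinates and changing their signs. For $1\leq k\leq n$, the $2^k\binom{n}{k}$ vectors in $\{-1,0,1\}^n$ with exactly $k$ non-zero coordinates form an $H$-orbit $\mathcal{I}^n_k$, a \emph{generalized hyperoctahedron}. Given a non-empty set $J\subseteq\{1,\dots,n\}$ and radii $r_k>0$ for $k\in J$, put
$$\X_k=\frac{r_k}{\sqrt{k}}\,\mathcal{I}^n_k,\qquad \X(J)=\bigcup_{k\in J}\X_k,$$
so that $R=\{r_k \mid k\in J\}$. As in \cite{Baj}, the weight function has a constant value $w_k>0$ on each $\X_k$. We say that $\X(J)$ \emph{supports a $t$-design} if some choice of the $w_k$ makes it a Euclidean $t$-design. Finally, let $m=(n+2)/3$, and for real $a$ and $b$ let
\begin{equation}\label{G}
G(a,b)=(n+2-3a)(n+2-3b)+6(a-1)(b-1)+2(n-1).
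\end{equation}

Our aim is to prove the following classification, in which $k_1<k_2<\cdots$ are the elements of $J$.

\begin{thm}[Bajnok, {\cite[Theorem 3]{Baj}}]\label{main}
With the notation above, the following hold.
\begin{enumerate}
\item Whatever the index set, the radii, and the weights, $(\X(J),w)$ has strength 3, 5, or 7.

\item For $|J|\leq 2$ and any radii, $\X(J)$ supports a 5-design exactly in these cases:
\begin{enumerate}
\item $|J|=1$ and $k_1=m$ (so that $n\equiv 1$ mod 3);
\item $|J|=2$ and $k_1<m<k_2$.
\end{enumerate}

\item For $|J|\leq 3$, $\X(J)$ supports a 7-design exactly in these cases:
\begin{enumerate}
\item $|J|=2$, $|R|=1$, and $G(k_1,k_2)=0$;
\item $|J|=3$, $|R|=1$, and
\begin{equation}\label{signs}
G(k_1,k_2)>0,\qquad G(k_2,k_3)>0,\qquad G(k_1,k_3)<0;
\end{equation}
\item $|J|=3$, $|R|=2$, $k_2=m$ (so that $n\equiv 1$ mod 3), $r_{k_1}=r_{k_3}$, and $G(k_1,k_3)<0$;
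\item $|J|=3$, $|R|=3$, the inequalities \eqref{signs} hold, and, with subscripts read mod 3,
\begin{equation}\label{Q}
\sum_{i=1}^3 k_i\,(n+2-3k_i)\,(k_{i+1}-k_{i+2})\,G(k_{i+1},k_{i+2})\,\frac{1}{r_{k_i}^2}=0.
\end{equation}
\end{enumerate}
In particular, no 7-design occurs when $|J|=1$ or when $|J|=|R|=2$.
\end{enumerate}
\end{thm}

The proof in \cite{Baj} constructs bases for the harmonic polynomials of degree up to 8 that are even in each variable, sums them over the orbits, and solves the resulting equations by elimination. There $G$ appears as a factor of a determinant, and the analysis rests on a lemma of identities and sign rules whose verification is left to the reader \cite[Lemma 18]{Baj}.

Later work has shortened parts of this argument. Nozaki and Sawa \cite{NS12} replaced the bases by $H$-invariant harmonic polynomials, using Sobolev's principle \cite{Sob} that an invariant formula need only be tested on invariant polynomials. In \cite[Theorem 6.6]{NS13} they gave a very short proof of the bound $t\leq 7$ through Hilbert identities. Sawa and Xu \cite{SX} proved a version of that bound on the simplex, and wrote the design conditions for these orbits as linear moment equations for symmetric polynomials. Tanino, Tamaru, Hirao, and Sawa \cite{TTHS} have since treated a larger family of orbits. We know of no earlier simplification of the passage from the design equations to the classification in part 3, which is the difficult part of the theorem.

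Our proof explains where $G$ comes from. Define a linear functional $L$ on the polynomials of degree at most 2 in one variable $z$ by
$$L(1)=15,\qquad L(z)=3(n+4),\qquad L(z^2)=(n+2)(n+4).$$
Expanding \eqref{G} gives $G(a,b)=(n+2)(n+4)-3(n+4)(a+b)+15ab$, that is,
\begin{equation}\label{GL}
G(a,b)=L\big((z-a)(z-b)\big).
\end{equation}
The following criterion ties $L$ to designs.

\begin{prop}\label{crit}
Let $J$ be arbitrary, and let $v_k=w_k|\X_k|$ be the total weight of $\X_k$.
\begin{enumerate}
\item The strength of $(\X(J),w)$ is 3, 5, or 7.
\item The pair $(\X(J),w)$ is a 5-design if and only if
\begin{equation}\label{five}
\sum_{k\in J}v_kr_k^4\,\frac{m-k}{k}=0.
\end{equation}
\item It is a 7-design if and only if, for some $c>0$, the numbers $\lambda_k=c\,v_kr_k^6/k^2$ satisfy
\begin{align}
\sum_{k\in J}\lambda_k\,q(k)&=L(q)\quad\text{for all $q$ of degree at most 2},\label{quad}\\
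\sum_{k\in J}\lambda_k\,\frac{k(m-k)}{r_k^2}&=0.\label{rad}
\end{align}
\end{enumerate}
\end{prop}

We prove Proposition \ref{crit} in Section 2, deduce Theorem \ref{main} in Section 3, and give examples in Section 4. The averaging step in Section 2 is Sobolev's. The degree 8 polynomial used there is, after symmetrization, the difference of moments used in \cite[Section 3.2]{SX}, and it plays the role of the comparison of coefficients in \cite{NS13}. What we add is the identity \eqref{GL} and the resulting treatment of 7-designs as quadrature rules in one variable.

\section{Invariant polynomials over $\mathbb{R}^n$}

This section contains the proof of Proposition \ref{crit}.

Each element of $H$ preserves the weighted set and the spherical averages. Hence $D(f)$ does not change when $f$ is replaced by its average over $H$, and it suffices to test $H$-invariant polynomials. These are the symmetric polynomials in $x_1^2,\dots,x_n^2$, so all their terms have even degree.

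Put $P_s=x_1^s+\cdots+x_n^s$. The invariants of degree at most 7 are spanned by $1$, $P_2$, $P_4$, $P_6$, and the three sums
$$\sum x_i^2x_j^2=P_2^2-P_4,\qquad \sum x_i^4x_j^2=P_2P_4-P_6,$$
$$\sum x_i^2x_j^2x_l^2=P_2^3-3P_2P_4+2P_6,$$
taken over ordered tuples of distinct indices. The powers of $P_2$ are constant on every sphere, so $D$ vanishes on them. Therefore $(\X(J),w)$ is
\begin{itemize}
\item always a 3-design;
\item a 4-design, and then also a 5-design, exactly when $D(P_4)=0$;
\item a 6-design, and then also a 7-design, exactly when $D(P_4)=D(P_2P_4)=D(P_6)=0$.
\end{itemize}
It is never an 8-design. Indeed, the non-zero coordinates of a point of $\X(J)$ all have the same absolute value, so $x_1^2x_2^2(x_1^2-x_2^2)^2$ vanishes on $\X(J)$, while its average over any sphere is positive. This proves part 1.

It remains to evaluate $D$ on three polynomials. On $\X_k$ we have
$$P_2=r_k^2,\qquad P_4=r_k^4/k,\qquad P_6=r_k^6/k^2.$$
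For the averages, recall that the direction of a standard Gaussian vector $\mathbf{y}\in\mathbb{R}^n$ is uniformly distributed and independent of its length. The average of $x_1^{2s}$ over the unit sphere is therefore
$$\frac{\mathbb{E}\,y_1^{2s}}{\mathbb{E}\,\|\mathbf{y}\|^{2s}}=\frac{1\cdot 3\cdots(2s-1)}{n(n+2)\cdots(n+2s-2)}.$$
So $P_4$ and $P_6$ have averages $3r^4/(n+2)=r^4/m$ and $15r^6/\big((n+2)(n+4)\big)$ over $S_r$. In particular,
$$D(P_4)=\sum_{k\in J}v_kr_k^4\left(\frac1k-\frac1m\right),$$
which gives part 2.

For part 3, condition \eqref{quad} with $q=z^2$ says that $c\sum_k v_kr_k^6=(n+2)(n+4)$, and this determines $c$. For this $c$, the values and averages above give
$$c\,D(P_6)=\sum_{k\in J}\lambda_k-15,\qquad c\,D(P_2P_4)=\sum_{k\in J}\lambda_k\,k-3(n+4),$$
$$c\,m\,D(P_4)=\sum_{k\in J}\lambda_k\,\frac{k(m-k)}{r_k^2}.$$
The first two expressions vanish exactly when \eqref{quad} holds for $q=1$ and $q=z$, and the third vanishes exactly when \eqref{rad} holds. \hfill$\Box$

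\section{Designs on unions of generalized hyperoctahedra}

We now prove Theorem \ref{main}. Part 1 is contained in Proposition \ref{crit}. Equation \eqref{five} has a positive solution $(v_k)$ exactly when the numbers $m-k$, $k\in J$, are all zero or take both signs. This is part 2.

For part 3 we must decide when \eqref{quad} and \eqref{rad} have a common positive solution $(\lambda_k)$. Two facts can be read from \eqref{G}, where the first product is a square if $a=b$ and vanishes if $b=m$:
\begin{equation}\label{facts}
G(a,a)>0,\qquad G(a,m)=2(n-1)\,a.
\end{equation}

\medskip
\noindent\emph{The weights.} We first solve \eqref{quad}, which does not involve the radii. By \eqref{GL}, for $q=(z-a)(z-b)$ it reads
$$\sum_{k\in J}\lambda_k\,(k-a)(k-b)=G(a,b),$$
and we take $a$ and $b$ in $J$.

If $|J|=1$, we get $0=G(k_1,k_1)$, which contradicts \eqref{facts}.

If $|J|=2$, the polynomials $(z-k_2)^2$, $(z-k_1)^2$, and $(z-k_1)(z-k_2)$ form a basis of the polynomials of degree at most 2. Thus \eqref{quad} is equivalent to
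$$\lambda_{k_1}=\frac{G(k_2,k_2)}{(k_1-k_2)^2},\qquad \lambda_{k_2}=\frac{G(k_1,k_1)}{(k_1-k_2)^2},\qquad 0=G(k_1,k_2).$$
By \eqref{facts}, a positive solution exists exactly when $G(k_1,k_2)=0$.

If $|J|=3$, we use the Lagrange basis $(z-k_{i+1})(z-k_{i+2})$, $i=1,2,3$. Then \eqref{quad} is equivalent to
\begin{equation}\label{lag}
\lambda_{k_i}=\frac{G(k_{i+1},k_{i+2})}{(k_i-k_{i+1})(k_i-k_{i+2})}\qquad(i=1,2,3).
\end{equation}
The denominators have signs $+,-,+$, so this solution is positive exactly when \eqref{signs} holds.

\medskip
\noindent\emph{The radii.} Now let $(\lambda_k)$ be a positive solution of \eqref{quad}; we determine when it satisfies \eqref{rad}. Since $G(0,m)=0$, taking $a=0$ and $b=m$ above gives
\begin{equation}\label{zero}
\sum_{k\in J}\lambda_k\,k(m-k)=0.
\end{equation}

If $|R|=1$, then \eqref{rad} follows from \eqref{zero}. This gives cases (a) and (b).

If $|R|=2$, then, as $|J|\leq 3$, there is an index $\ell\in J$ such that all other indices share one radius $r\neq r_\ell$. Subtracting $r^{-2}$ times \eqref{zero} turns \eqref{rad} into
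$$\lambda_\ell\,\ell\,(m-\ell)\,(r_\ell^{-2}-r^{-2})=0,$$
that is, into $\ell=m$. For $|J|=2$ this is impossible, because either index can serve as $\ell$. For $|J|=3$ and $\ell=m$, equation \eqref{zero} puts the other two indices on opposite sides of $m$, so $\ell=k_2$. Thus \eqref{rad} holds exactly when $k_2=m$ and $r_{k_1}=r_{k_3}$. When $k_2=m$, the first two inequalities in \eqref{signs} are automatic by \eqref{facts}. This gives case (c).

If $|R|=3$, substitute \eqref{lag} into \eqref{rad} and multiply by $3(k_1-k_2)(k_2-k_3)(k_1-k_3)$. The result is \eqref{Q}, which gives case (d) and finishes the proof of Theorem \ref{main}. \hfill$\Box$

\section{Examples of tight designs}

The proof also yields the weights: in a 7-design, $w_kr_k^6$ is proportional to $k^2\lambda_k/|\X_k|$. To illustrate, we recover the three families of \cite[Corollary 9]{Baj}.

\begin{enumerate}
\item For $n=3$ and $J=\{1,3\}$, equation \eqref{five} gives a 5-design on 14 points exactly when $9w_1r_1^4=8w_3r_3^4$.

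\item For $n=3$ and $J=\{1,2,3\}$, formula \eqref{lag} gives $(\lambda_1,\lambda_2,\lambda_3)=(10,4,1)$. We obtain a 7-design on 26 points exactly when
$$\frac{5}{r_1^2}=\frac{2}{r_2^2}+\frac{3}{r_3^2}\qquad\text{and}\qquad w_1r_1^6:w_2r_2^6:w_3r_3^6=40:32:27.$$

\item For $n=4$ and $J=\{1,2,4\}$, it gives $(\lambda_1,\lambda_2,\lambda_4)=(8,6,1)$. We obtain a 7-design on 48 points exactly when $r_1=r_4$ and $w_1r_1^6=w_2r_2^6=w_4r_4^6$.
\end{enumerate}

As shown in \cite{Baj}, when $|R|$ is 2, 3, and 2, respectively, these designs are tight: they attain the lower bound of Delsarte and Seidel \cite{DelSei} on the size of an antipodal design.

\medskip
\emph{Remarks.} Allowing the weights to vary within an orbit would not change parts 2 and 3 of Theorem \ref{main}, since averaging the weight function of a $t$-design on $\X(J)$ over $H$ gives another $t$-design. The proof also applies unchanged to $n=2$, where $G(1,2)=0$ corresponds to the regular octagon.

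\end{document}
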